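\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Four colors on every $K_4$ and the Erd\H{o}s--Gy\'arf\'as problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ that
gives at least $q$ colors to every copy of $K_p$. Erd\H{o}s and Gy\'arf\'as
proved in 1997 that $f(n,4,4)$ lies between $\Omega(n^{1/2})$ and $O(n^{2/3})$,
and Mubayi lowered the upper bound to $n^{1/2}e^{O(\sqrt{\log n})}$ in 2004. We
determine the order of magnitude of this function by showing that
$f(n,4,4)=\Theta(\sqrt n)$. Our coloring is explicit. It uses four symmetric
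polynomials over a finite field of characteristic two, and the slope of an edge
decides which of them is applied. We also prove the lower bound
$f(n,4,4)\geqslant\sqrt{3n-2}-1$.
\end{abstract}

\medskip

\noindent {\it Key words and phrases\/}: Erd\H{o}s--Gy\'arf\'as function,
generalized Ramsey number, algebraic construction.

\smallskip

\noindent {\it AMS subject classifications\/}: 05C15, 05C55, 11T06.

\section{Introduction}

Ramsey's theorem finds a monochromatic clique in every edge-coloring of a large
complete graph. Erd\H{o}s and Shelah (see \cite{Erdos1975}) proposed to look
instead for a clique with few colors, and the resulting function was
investigated in detail by Erd\H{o}s and Gy\'arf\'as \cite{EG1997}. It has since
been approached through explicit colorings \cite{CH2018,CFLS2015,Mubayi1998},
random processes \cite{BCDP2024} and hypergraph matchings \cite{BDLP,JM2024}.

A \emph{$(p,q)$-coloring} of $K_n$ is an edge-coloring, not necessarily proper,
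in which the edges of every copy of $K_p$ carry at least $q$ colors. We write
$f(n,p,q)$ for the least number of colors in a $(p,q)$-coloring of $K_n$. The
basic question is the following.

\begin{problem}[\cite{EG1997}]\label{prob:main}
For fixed $p$ and $q$, what is the order of magnitude of $f(n,p,q)$?
\end{problem}

The diagonal $q=p$ is where polynomial growth begins. Indeed, Erd\H{o}s and
Gy\'arf\'as proved that $f(n,p,p)=\Omega(n^{1/(p-2)})$, while Conlon, Fox, Lee
and Sudakov \cite{CFLS2015} proved that $f(n,p,p-1)=n^{o(1)}$. A
$(3,3)$-coloring is the same as a proper edge-coloring, so the first nontrivial
diagonal case is $p=q=4$. Here the following bounds are known.

\begin{theorem}\label{thm:known}
As $n\to\infty$, we have the estimates below.\medskip

\noindent\emph{(i) (Erd\H{o}s and Gy\'arf\'as \cite{EG1997})}
$f(n,4,4)=\Omega(n^{1/2})$ and $f(n,4,4)=O(n^{2/3})$.\medskip

\noindent\emph{(ii) (Mubayi \cite{Mubayi2004})}
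$f(n,4,4)\leqslant n^{1/2}e^{O(\sqrt{\log n})}$.
\end{theorem}

Mubayi's coloring is the product of an algebraic coloring with $O(\sqrt n)$
colors and his $(4,3)$-coloring from \cite{Mubayi1998}. The same scheme was
later used by Cameron and Heath \cite{CH2018,CH2023} and by Cameron
\cite{Cameron2019} for larger cliques; see Tables~\ref{tab:four}
and~\ref{tab:five}. A $(4,3)$-coloring needs an unbounded number of colors by
Ramsey's theorem, so such a product always loses an unbounded factor. As far as
we know, it has remained open whether $f(n,4,4)=O(\sqrt n)$.

Our main result answers this question, and so settles Problem~\ref{prob:main}
for $p=q=4$.

\begin{theorem}\label{thm:upper}
We have $f(n,4,4)\leqslant(384+o(1))\sqrt n$. Consequently,
\[
f(n,4,4)=\Theta(\sqrt n).
\]
\end{theorem}

The method comes from the work of Ge, Jing, Xu and Zhang \cite{GJXZ2020} on
color-isomorphic four-cycles, a problem of Conlon and Tyomkyn \cite{CT2021}.
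They color each edge by the value of a symmetric polynomial over a finite field,
and they keep only a constant fraction of the field as vertices, so that the
factor responsible for two equal colors at a vertex never vanishes. With
$O(\sqrt n)$ colors we cannot avoid equal colors at a vertex. We restrict the
vertex set for a related purpose, namely to force the third edge of such a
triangle into a prescribed part of the palette. This replaces the
$(4,3)$-coloring.

Our next result concerns the constant. Every color class of a $(4,4)$-coloring
is $C_4$-free, and the Tur\'an number of $C_4$ gives
$f(n,4,4)\geqslant(1-o(1))\sqrt n$. Looking at two color classes at a time gains
a factor of $\sqrt3$.

\begin{theorem}\label{thm:lower}
For every $n\geqslant4$, we have $f(n,4,4)\geqslant\sqrt{3n-2}-1$.
\end{theorem}

The two theorems can be restated in the usual language of Ramsey numbers.

\begin{corollary}
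The least $n$ for which every $k$-coloring of the edges of $K_n$ contains a copy
of $K_4$ with at most three colors is $\Theta(k^2)$.
\end{corollary}

Section~\ref{sec:upper} contains the construction and the proof of
Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} contains the proof of
Theorem~\ref{thm:lower}. Section~\ref{sec:remarks} comments on the method and
lists some open problems.

\begin{table}[ht]
\begin{minipage}[t]{0.48\textwidth}
\centering
\caption{Earlier results for $p=4$}\label{tab:four}
\smallskip
\begin{tabular}{ccc}
\hline
$q$ & $f(n,4,q)$ & Source\\
\hline
$3$ & $n^{o(1)}$ & \cite{Mubayi1998}\\
$4$ & $n^{1/2+o(1)}$ & \cite{Mubayi2004}\\
$5$ & $(5/6+o(1))n$ & \cite{BCDP2024,JM2024}\\
$6$ & $n(n-1)/2$ & \\
\hline
\end{tabular}
\end{minipage}\hfill
\begin{minipage}[t]{0.48\textwidth}
\centering
\caption{Earlier results for $p=5$}\label{tab:five}
\smallskip
\begin{tabular}{ccc}
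\hline
$q$ & $f(n,5,q)$ & Source\\
\hline
$4$ & $n^{o(1)}$ & \cite{CFLS2015}\\
$5$ & $n^{1/3+o(1)}$ & \cite{CH2018}\\
$6$ & $n^{1/2+o(1)}$ & \cite{Cameron2019}\\
$8$ & $\Theta(n)$ & \cite{EG1997}\\
\hline
\end{tabular}
\end{minipage}
\end{table}

\section{The complete graph $K_4$}\label{sec:upper}

This section is devoted to Theorem~\ref{thm:upper}, and we begin with an
outline. A \emph{cherry} is a pair of distinct edges $xy$, $xz$ of the same
color. We call $x$ its \emph{apex} and $yz$ its \emph{base}.

Let the vertices be points $x=(s_x,w_x)$ of a finite plane. The polynomial
$s_xs_y-w_x-w_y$ is the standard way to produce $C_4$-free color classes; see
Lazebnik and Woldar \cite{LW2000} and Mubayi \cite{Mubayi2004}. It does not give
a $(4,4)$-coloring. For instance, there are many paths $x_1x_2x_3x_4$ in one
color such that $x_1x_3$ and $x_1x_4$ share a second color. A typical edge lies
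in about $\sqrt n$ of these configurations, which is too many to be removed by a
bounded-degree argument.

For this polynomial, the base of a cherry with apex $x$ has slope $s_x$. We
therefore confine $s_x$ to an additive subgroup $S$ of index four, and use four
shifted polynomials $P_0,\ldots,P_3$. The cherries of $P_j$ have bases with
slopes in the $j$th coset of $S$, and we color all edges with these slopes by
$P_{j+1}$. This excludes most copies of $K_4$ with three colors. The remaining
ones have two pairs of opposite edges with equal colors. In characteristic two,
adding the two color equations eliminates every $w$-coordinate, and the relation
that is left can be broken with boundedly many extra colors. As in
\cite{GJXZ2020} and \cite{CH2018}, conflicts of bounded degree cost only a
constant factor. Finally, edges of infinite slope get a small palette of their
own, built on the first-differing-coordinate device of
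\cite{CFLS2015,Mubayi1998} and a Reed--Solomon code.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $m\geqslant10$, let $Q=2^m$ and let $\F$ be the field of order $Q$. We will
show that
\begin{equation}\label{eq:recursion}
f(Q^2/4,4,4)\leqslant 96Q+2mQ^{1/3}f(Q,4,4).
\end{equation}
By Theorem~\ref{thm:known}(ii), the last term is at most $Q^{5/6+o(1)}$. For
large $n$, the smallest power of two $Q$ with $Q^2/4\geqslant n$ satisfies
$Q<4\sqrt n$. Since $f(n,4,4)$ is nondecreasing in $n$, the upper bound follows
from \eqref{eq:recursion}, and the matching lower bound is
Theorem~\ref{thm:known}(i).

\medskip
\noindent\textbf{The vertex set.}
Fix a basis $e_1=1,e_2,\ldots,e_m$ of $\F$ over $\F_2$, and let $w[t]\in\F_2$
denote the coefficient of $e_t$ in $w\in\F$. Put
\[
S=\operatorname{span}(e_3,\ldots,e_m),\qquad
\{\xi_0,\xi_1,\xi_2,\xi_3\}=\operatorname{span}(e_1,e_2),
\]
where the subscript of $\xi$ is read in $\Z_4$. The four cosets $S+\xi_j$
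partition $\F$. Let $G$ be the complete graph on $S\times\F$, which has $Q^2/4$
vertices, and write $x=(s_x,w_x)$ for a vertex. An edge $xy$ is \emph{vertical}
if $s_x=s_y$, and \emph{oblique} otherwise. The two kinds of edges will receive
disjoint palettes.

\medskip
\noindent\textbf{Vertical edges.}
Choose a prime $\ell$ with $Q^{1/3}\leqslant\ell\leqslant2Q^{1/3}$. Then
$\ell\geqslant m$, so $1,\ldots,m$ are distinct in $\F_\ell$. As
$\ell^3\geqslant|S|$, we can choose pairwise distinct polynomials
$g_s\in\F_\ell[X]$, $s\in S$, of degree at most two. For distinct $s,s'\in S$,
the set
\[
I(s,s')=\{t\in\{1,\ldots,m\}: g_s(t)=g_{s'}(t)\}
\]
has at most two elements. Let $\psi$ be a $(4,4)$-coloring of the complete graph
on $\F$ with $f(Q,4,4)$ colors. For a vertical edge $xy$ with $s_x=s_y=s$, let
$t$ be the least index with $w_x[t]\neq w_y[t]$, and define
\[
\chi(xy)=\big(t,\ g_s(t),\ \psi(w_xw_y)\big).
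\]
Here $\psi(w_xw_y)$ is the color of the edge joining $w_x$ and $w_y$. At most
$2mQ^{1/3}f(Q,4,4)$ colors are used on vertical edges.

\medskip
\noindent\textbf{Oblique edges.}
For an oblique edge $xy$, there are unique $j\in\Z_4$ and $r(xy)\in S$ such that
\begin{equation}\label{eq:type}
\frac{w_x+w_y}{s_x+s_y}=r(xy)+\xi_{j-1}.
\end{equation}
We call $j$ the \emph{type} of $xy$. The main part of its color is the value of
\[
P_j(x,y)=s_xs_y+\xi_j(s_x+s_y)+w_x+w_y.
\]
We also record three labels, each with boundedly many values.

The first label is the bit
\[
\varepsilon(xy)=\Big(\frac1{s_x+s_y}\Big)[1].
\]

The second label depends on the two-element set
\[
T(xy)=\{r(xy)+s_x,\ r(xy)+s_y\}\subseteq S.
\]
For $j\in\Z_4$, let $\Gamma_j$ be the graph on the two-element subsets of $S$ in
which two distinct sets are adjacent if they can be written as $\{v,a\}$ and
$\{v,a'\}$ with
\begin{equation}\label{eq:gamma}
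(a+a')(v+\xi_{j-1}+\xi_j)=v^2.
\end{equation}
Since $\xi_{j-1}+\xi_j\notin S$, the second factor is nonzero, so $v$ and $a$
determine $a'$. A two-element set offers two choices for $v$. Hence $\Gamma_j$
has maximum degree at most two, and we fix a proper $3$-coloring $\tau_j$ of its
vertices. The second label of an edge $xy$ of type $j$ is $\tau_j(T(xy))$.

For the third label, fix a linear order on $S$ and name the endpoints so that
$s_x<s_y$. Let $\beta(xy)\in\F_2^2$ be the list of the bits $w_x[t]$ with
$t\in I(s_x,s_y)$, taken in increasing order of $t$ and padded with zeros to
length two.

An oblique edge $xy$ of type $j$ now receives the color
\[
\chi(xy)=\big(j,\ P_j(x,y),\ \varepsilon(xy),\ \tau_j(T(xy)),\ \beta(xy)\big).
\]
At most $4\cdot Q\cdot2\cdot3\cdot4=96Q$ colors are used on oblique edges. To
prove \eqref{eq:recursion}, it remains to check that $\chi$ is a
$(4,4)$-coloring. We first solve the equations for two adjacent edges and for
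two pairs of opposite edges. For vertices named $x_i$, we write
$x_i=(s_i,w_i)$.

\begin{claim}\label{cl:cherry}
Suppose that $xy$ and $xz$ form a cherry of oblique edges of type $j$. Then the
base $yz$ is oblique, its type is $j+1$, and $r(yz)=s_x$.
\end{claim}

Indeed, we have
\[
0=P_j(x,y)+P_j(x,z)=(s_x+\xi_j)(s_y+s_z)+w_y+w_z.
\]
If $s_y=s_z$, then $w_y=w_z$, contrary to $y\neq z$. So $yz$ is oblique and has
slope $s_x+\xi_j$. Since $s_x\in S$, the claim follows from \eqref{eq:type}.

\begin{claim}\label{cl:opposite}
Let $x_1,x_2,x_3,x_4$ be distinct. Suppose that $x_1x_2$ and $x_3x_4$ are oblique
edges of type $i$ with the same color, and that $x_1x_3$ and $x_2x_4$ are oblique
edges of type $j$ with the same color. Then $u=s_1+s_4$ and $v=s_2+s_3$ satisfy
\begin{equation}\label{eq:opposite}
uv=(\xi_i+\xi_j)(u+v).
\end{equation}
\end{claim}

To see this, put $W=w_1+w_2+w_3+w_4$. The two equalities of colors give
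\begin{align*}
s_1s_2+s_3s_4+\xi_i(u+v)+W&=0,\\
s_1s_3+s_2s_4+\xi_j(u+v)+W&=0.
\end{align*}
Their sum is \eqref{eq:opposite}, because $s_1s_2+s_3s_4+s_1s_3+s_2s_4=uv$.

\medskip
Now let $K$ be a copy of $K_4$ in $G$, and suppose for a contradiction that $K$
has at most three colors.

\begin{claim}\label{cl:vertical}
At most one edge of $K$ is vertical.
\end{claim}

Otherwise, grouping the vertices of $K$ by their $s$-coordinate gives one group
of size four, groups of sizes three and one, or two groups of size two. In the
first case, $\psi$ already gives four colors. In the second case, the three
oblique edges have distinct colors by Claim~\ref{cl:cherry}, and a vertical edge
gives a fourth color.

In the third case, label the vertices so that $s_1=s_2<s_3=s_4$. By
Claim~\ref{cl:cherry}, we have $\chi(x_1x_3)\neq\chi(x_1x_4)$. Hence the vertical
edges $x_1x_2$ and $x_3x_4$ must have the same color. If $t$ is the first entry
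of this color, then $w_1[t]\neq w_2[t]$, and the second entry shows that
$t\in I(s_1,s_3)$. It follows that $\beta(x_2x_3)$ differs from
$\beta(x_1x_3)=\beta(x_1x_4)$. Thus $x_1x_2$, $x_1x_3$, $x_1x_4$ and $x_2x_3$
have four distinct colors. This proves Claim~\ref{cl:vertical}.

\medskip
By Claim~\ref{cl:vertical}, every color that is repeated in $K$ appears on
oblique edges, so Claim~\ref{cl:cherry} applies to every cherry in $K$. In
particular, $K$ contains no monochromatic triangle. We distinguish three cases
according to the size of a largest color class in $K$.

\medskip
\noindent\textbf{Case 1: some color appears at least four times.}
Its edges contain no triangle, so they form a four-cycle, say $x_1x_3x_2x_4$.
Both $x_1$ and $x_2$ are apexes of cherries with base $x_3x_4$, and hence
$s_1=r(x_3x_4)=s_2$. But $x_1x_2$ is the base of a cherry with apex $x_3$, so it
is oblique. This is a contradiction.

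\medskip
\noindent\textbf{Case 2: some color appears exactly three times.}
Let $j$ be the type of these three edges. They form a star or a path, and two of
the other three edges have the same color.

If they form a star, then the other three edges form a triangle, and each of
them has type $j+1$. This triangle contains a cherry, whose base would have type
$j+2\neq j+1$.

So they form a path $x_1x_2x_3x_4$. The edges $x_1x_3$ and $x_2x_4$ have type
$j+1$, and
\begin{equation}\label{eq:slopes}
r(x_1x_3)=s_2,\qquad r(x_2x_4)=s_3.
\end{equation}
If $\chi(x_1x_3)=\chi(x_1x_4)$, then the base $x_3x_4$ has type $j+2$, which is
different from $j$ in $\Z_4$. By symmetry, $\chi(x_2x_4)=\chi(x_1x_4)$ is
impossible as well. Therefore $\chi(x_1x_3)=\chi(x_2x_4)$.

Put $u=s_1+s_4$, $v=s_2+s_3$ and $\delta=\xi_j+\xi_{j+1}$. Then $v\neq0$, since
$x_2x_3$ is oblique, and $uv=\delta(u+v)$ by Claim~\ref{cl:opposite}. With
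$a=s_1+s_2$ and $a'=s_3+s_4$, Equation~\eqref{eq:slopes} gives
\[
T(x_1x_3)=\{v,a\},\qquad T(x_2x_4)=\{v,a'\}.
\]
Moreover, $a+a'=u+v$, and so
\[
(a+a')(v+\delta)=uv+\delta(u+v)+v^2=v^2\neq0.
\]
Thus the two sets are distinct, and by \eqref{eq:gamma} they are adjacent in
$\Gamma_{j+1}$. They receive different values under $\tau_{j+1}$, which
contradicts $\chi(x_1x_3)=\chi(x_2x_4)$.

\medskip
\noindent\textbf{Case 3: there are three colors, each appearing twice.}
All six edges are now oblique, and each color class is a cherry or a pair of
opposite edges. If two classes are pairs of opposite edges, then so is the
third. Hence the number of cherries is three, two or zero.

Suppose that there are three cherries. Send each class to the class containing
its base. This map of a three-element set into itself has a cycle of length at
most three, and it increases the type by one at each step. This is impossible in
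$\Z_4$.

Suppose that there are two cherries. They partition a four-cycle, so they have a
common base, say $x_3x_4$, and their apexes are $x_1$ and $x_2$. Then
$s_1=r(x_3x_4)=s_2$, although $x_1x_2$ is oblique.

Suppose finally that there is no cherry, so the classes are the three perfect
matchings of $K$. Apply Claim~\ref{cl:opposite} to any two of them, of types $i$
and $j$. Both $u$ and $v$ are nonzero, so \eqref{eq:opposite} shows that
$i\neq j$. The three types are therefore distinct. The pairwise sums of three
distinct elements of $\operatorname{span}(e_1,e_2)$ are the three nonzero
elements of this group, and one of these is $e_1=1$. So we may label the vertices
in such a way that the types $i$ of $x_1x_2$ and $j$ of $x_1x_3$ satisfy
$\xi_i+\xi_j=1$. Dividing \eqref{eq:opposite} by $uv$, we get
\[
\frac1{s_1+s_4}+\frac1{s_2+s_3}=1.
\]
Comparing the coefficients of $e_1$ gives
$\varepsilon(x_1x_4)\neq\varepsilon(x_2x_3)$, which contradicts
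$\chi(x_1x_4)=\chi(x_2x_3)$.

\medskip
Every case leads to a contradiction. Hence $\chi$ is a $(4,4)$-coloring, and
\eqref{eq:recursion} holds.
\end{proof}

\section{Lower bound for $f(n,4,4)$}\label{sec:lower}

We now turn to Theorem~\ref{thm:lower}. Two triangles with a common edge cover
five of the six edges of a copy of $K_4$. In a $(4,4)$-coloring, they must
therefore carry at least three colors in total. This limits the number of
cherries around each edge.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a $(4,4)$-coloring of $K_n$ with $k$ colors, and note that
$k\geqslant4$. Let $d_c(x)$ be the number of edges of color $c$ at the vertex
$x$, and let $N$ be the number of cherries. By convexity,
\begin{equation}\label{eq:many}
N=\sum_x\sum_c\binom{d_c(x)}2\geqslant\binom n2\Big(\frac{n-1}k-1\Big).
\end{equation}

For an edge $e$, let $N_e$ be the number of cherries that lie in a triangle
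containing $e$. Each cherry lies in exactly one triangle, so $\sum_eN_e=3N$. We
claim that $N_e\leqslant k-1$.

If $e$ lies in a monochromatic triangle, then every other triangle containing
$e$ must have three colors, and so $N_e=3\leqslant k-1$. Otherwise, $N_e$ is the
number of triangles that contain $e$ and have exactly two colors. Each of them
uses the color of $e$ and one further color, and no two of them use the same
further color. Hence $N_e\leqslant k-1$ again.

It follows that $3N\leqslant(k-1)\binom n2$. Together with \eqref{eq:many}, this
gives $3(n-1)\leqslant k^2+2k$, that is, $(k+1)^2\geqslant3n-2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The role of the four types is best seen in a digraph on the colors. Draw an arc
from the color of each cherry to the color of its base. If the vertices are
binary strings and each color records the first coordinate in which the two
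endpoints differ, then this digraph is acyclic, but the coordinate costs a factor
of $\log n$. A copy of $K_4$ with three colors can only involve directed cycles
of length at most three. Claim~\ref{cl:cherry} maps the oblique part of the
digraph homomorphically to a directed four-cycle, which excludes these short
cycles at a constant cost.

We used Theorem~\ref{thm:known}(ii) only to bound the last term of
\eqref{eq:recursion}, and this use can be avoided. Let $M\in\{n,n+1\}$ be odd,
and color the edge $ab$ of the complete graph on $\{1,\ldots,n\}$ by
$a+b\pmod M$. This coloring is proper, and no copy of $K_4$ has two pairs of
opposite edges with equal colors. Hence $f(n,4,4)\leqslant n+1$. Inserting this
bound into \eqref{eq:recursion} gives $f(n,4,4)\leqslant n^{2/3+o(1)}$, a second
application gives $f(n,4,4)\leqslant n^{1/2+o(1)}$, and a third gives
Theorem~\ref{thm:upper}.

We have not tried to optimize the constant $384$, and the gap to $\sqrt3$ is
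large.

\begin{problem}
Does $f(n,4,4)/\sqrt n$ tend to a limit? If so, what is its value?
\end{problem}

The bounds for $f(n,5,5)$ and $f(n,5,6)$ in Table~\ref{tab:five} also lose a
subpolynomial factor. The coloring of Section~\ref{sec:upper} does not settle
either case, since its analysis depends on the fact that four vertices admit very
few patterns of disjoint edges with equal colors.

\begin{problem}
Is it true that $f(n,5,5)=\Theta(n^{1/3})$ and $f(n,5,6)=\Theta(n^{1/2})$?
\end{problem}

\end{document}
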